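# A short proof of the classification of algebraic groups over hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Perin proved that every connected algebraic group over a torsion-free hyperbolic group $\Gamma$ is a product of copies of $\Gamma$ and of maximal cyclic subgroups. We give a short proof that uses only standard facts about the action of $\Gamma$ on its boundary. The same proof applies to toral relatively hyperbolic groups.

## 1. Introduction

Let $\Gamma$ be a group. A *word map* on a subset of $\Gamma^d$ is a map to $\Gamma$ given by a word in the coordinates, their inverses, and constants from $\Gamma$. A *variety* is a subset of $\Gamma^d$ defined by equations $w=1$, where the $w$ are word maps. It is *irreducible* if it is nonempty and is not a finite union of proper subvarieties.

A map between varieties is *algebraic* if its components are word maps. An *algebraic group* is a variety with a group law whose multiplication is algebraic. Inversion is not assumed to be algebraic. An isomorphism of algebraic groups is a group isomorphism that is algebraic and has an algebraic inverse. As in [GP], an algebraic group is called *connected* if it is irreducible (see §7 for the equivalence with Zariski connectedness).

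**Theorem** (Guirardel–Perin [GP]). *Let $\Gamma$ be a non-elementary torsion-free hyperbolic group and let $V$ be a connected algebraic group over $\Gamma$. Then $V$ is isomorphic, as an algebraic group, to*
$$\Gamma^r\times C_1^{n_1}\times\dots\times C_l^{n_l}$$
*with coordinatewise multiplication, where $r,l\ge0$, $n_j\ge1$, and the $C_j$ are pairwise non-conjugate maximal cyclic subgroups of $\Gamma$. The isomorphism class of $V$ determines $r$ and, up to permutation, the conjugacy classes of the $C_j$ with their exponents $n_j$.*

That $\Gamma$ is non-elementary is a standing assumption of [GP]. Our proof also covers $\Gamma\cong\mathbb Z$, with the convention $r=0$.

**Previous work.** To my knowledge, the proof in [GP] is the only one so far. It first determines the coordinate group of $V$, using $\Gamma$-limit groups, JSJ decompositions, actions on $\mathbb R$-trees and the Nielsen–Thurston classification. It then puts the group law in triangular form, using train tracks and the subgroup theorems of Handel–Mosher [HM] and Guirardel–Horbez [GuH]. A computation with associativity finishes the argument.

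**What is new.** We prove the whole theorem without any of that machinery. Call a word map $V\to\Gamma$ a *character* if it is a homomorphism. There are three steps.

1. A ping-pong lemma controls products of the form $a_1(x)b_1(y)a_2(x)b_2(y)\cdots$ on $V\times V$ (§3).
2. Write $f(xy)$ as a shortest such product. Comparing it with $f(xv\cdot v^{-1}y)$ shows that the first factor is a character. By induction, characters and constants generate all word maps on $V$ (§4).
3. Characters satisfy only the obvious relations (§5). Suitably chosen characters are therefore the components of the required isomorphism (§6).

The argument also extends the theorem to toral relatively hyperbolic groups, and so to limit groups (§7). This extension appears to be new.

**Sources of ideas.** The language of coordinate groups comes from [BMR] and [GP]. Step 2 is modelled on Kan's theorem [K] that a group $G$ with a coassociative, counital comultiplication $G\to G*G$ is free on its nontrivial elements satisfying $g\mapsto g'g''$. That theorem does not apply here, since a function of $x$ can commute with a function of $y$, and we do not use it. Step 3 ends with Baumslag's "big powers" argument [Ba].

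## 2. Preliminaries

### Facts about $\Gamma$

Let $\overline\Gamma=\Gamma\cup\partial\Gamma$ be the Gromov compactification. It is compact Hausdorff, the points of $\Gamma$ are isolated, and $\Gamma$ acts on it by homeomorphisms. Let $\mathcal C$ be the set of maximal abelian subgroups of $\Gamma$; these are the maximal cyclic subgroups. For $C\in\mathcal C$, let $\partial C\subset\partial\Gamma$ be the set of accumulation points of $C$, so that $\gamma\,\partial C=\partial(\gamma C\gamma^{-1})$.

Apart from torsion-freeness, we use only the following facts.

**(F1)** Each $\gamma\ne1$ lies in a unique $C\in\mathcal C$, which is its centralizer. Each $C\in\mathcal C$ is its own normalizer.

**(F2)** The sets $\partial C$ are pairwise disjoint. A point of $\partial C$ has stabilizer $C$. A point of $\partial\Gamma$ lying in no $\partial C$ has trivial stabilizer.

**(F3)** Let $g_i\in\Gamma$ and $z_i\in\overline\Gamma$. Suppose that, along an ultrafilter, $g_i\to\xi\in\partial\Gamma$ and $\lim z_i\ne\lim g_i^{-1}$. Then $g_iz_i\to\xi$.

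**(F4)** For each $C\in\mathcal C$, some compact set $D\subset\overline\Gamma\setminus\partial C$ meets every coset $C\gamma$.

For (F1) and (F2), see [GdH, Chapter 8]. Fact (F3) is the convergence property [T]. It follows from the identity of Gromov products
$$(g\mid gz)+(g^{-1}\mid z)=|g|,$$
which is exact for $z\in\Gamma$ and holds up to a bounded error for $z\in\partial\Gamma$. Indeed, $(g_i^{-1}\mid z_i)$ stays bounded, so $(g_i\mid g_iz_i)\to\infty$.

For (F4), write $C=\langle c\rangle$. Choose disjoint open neighbourhoods $N_\pm$ of $c^{\pm\infty}$ with $cN_-\cap N_+=\emptyset$. The sequence $(c^k\gamma)_{k\in\mathbb Z}$ travels from $N_-$ to $N_+$ and cannot do so in one step. So it meets $D=\overline\Gamma\setminus(N_-\cup N_+)$.

### Generic limits

Fix a connected algebraic group $V\subset\Gamma^d$ with identity $e$. Let $L$ be the group of word maps $V\to\Gamma$ under pointwise multiplication, and put
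$$K=\{f\in L: f(e)=1\}.$$
Products and inverses of $\Gamma$-valued functions are always pointwise. Call $a\in K$ *abelian* if it takes its values in some $C\in\mathcal C$. If $a\ne1$, this $C$ is unique.

Since $V$ is irreducible, there is an ultrafilter on $V$ containing the complement of every proper subvariety. Fix one. The words "almost all" and the symbols $\lim_x,\lim_y$ refer to it. Thus *an equation that holds for almost all points of $V$ holds on all of $V$*.

For any function $g:V\to\overline\Gamma$, put $g^+=\lim_y g(y)$. If $g$ is $\Gamma$-valued, also put $g^-=\lim_y g(y)^{-1}$; then either $g$ is almost everywhere constant, or both $g^\pm$ lie in $\partial\Gamma$. In particular, $a^\pm\in\partial\Gamma$ for $a\in K\setminus\{1\}$. If this $a$ is $C$-valued, then $a^\pm\in\partial C$.

**Lemma 1.** *Let $a\in K$.*

*(a) Let $C$ be trivial or belong to $\mathcal C$. If one left or right coset of $C$ contains $a(x)$ for almost all $x$, then $a$ is $C$-valued.*

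*(b) If $\xi,\eta\in\partial\Gamma$ and $a(x)\xi=\eta$ for almost all $x$, then $\xi=\eta$ and $a$ is abelian.*

*Proof.* (a) By (F1) the coset is a variety. So it contains all of $a(V)$, including $a(e)=1$.

(b) The set $\{\gamma:\gamma\xi=\eta\}$ is a left coset of the stabilizer of $\xi$. By (F2) and (a), $a$ takes its values in this stabilizer. ∎

## 3. The ping-pong lemma

An *expression* is a product of functions of $(x,y)\in V\times V$, called its *syllables*, which are alternately of the forms $a(x)$ and $b(y)$ with $a,b\in K\setminus\{1\}$. It may begin with either variable. It is *reduced* if no two consecutive syllables take their values in the same $C\in\mathcal C$.

**Lemma 2.** *If $T$ is a reduced expression with first syllable $b(y)$, then*
$$\lim_y T(x,y)=b^+\qquad\text{for almost all }x.$$
*Consequently, no nonempty reduced expression is identically $1$.*

*Proof.* The second assertion follows from the first. Indeed, a nonempty reduced expression has the form $a(x)$, $T$ or $a(x)T$. In the last two cases its limit in $y$ lies in $\partial\Gamma$ for almost all $x$.

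By (F3), right multiplication by a constant does not change a limit in $\partial\Gamma$. So we may delete a final $x$-syllable and assume that $T=b(y)U$, where $U$ is a reduced expression of the form
$$U=a_1(x)b_1(y)\cdots a_m(x)b_m(y),\qquad m\ge0.$$
If $m\ge1$ and $a_1$ is abelian, let $C_U\in\mathcal C$ be the subgroup containing its values. Otherwise put $C_U=1$.

Say that a function $g:V\to\Gamma$ *escapes* a subgroup $C$ if no coset $\gamma C$ contains $g(y)$ for almost all $y$. This implies $g^\pm\in\partial\Gamma$. We prove two statements about all such $U$, by induction on $m$. In them, $t$ and $g$ are arbitrary functions, not necessarily word maps.

> **(A)** If $C_U\neq1$ and $t:V\to C_U$, then $\lim_x\lim_y t(y)U(x,y)\in\partial C_U$.
>
> **(B)** If $g:V\to\Gamma$ escapes $C_U$, then $\lim_y g(y)U(x,y)=g^+$ for almost all $x$.

If $b(y)U$ is reduced, then $b$ is not $C_U$-valued, so it escapes $C_U$ by Lemma 1(a). Hence (B) for $U$ gives the lemma for $b(y)U$.

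For $m=0$ there is nothing to prove. Let $U=a(x)b(y)U'$, and write $C=C_U$ and $C'=C_{U'}$.

*The case $C=1$.* Here $a$ is not abelian, and only (B) needs proof. By induction, $\lim_yU(x,y)=a(x)b^+$ for almost all $x$. By Lemma 1(b), this point differs from $g^-$ for almost all $x$. Now (F3) gives (B).

*Proof of (A) when $C\ne1$.* Since $t(y)$ commutes with $a(x)$, we have
$$\lim_y t(y)U(x,y)=a(x)z(x),\qquad\text{where } z(x)=\lim_y t(y)b(y)U'(x,y).$$
If $z^+\notin\partial C$, then $z^+\ne a^-$, and (F3) gives $(az)^+=a^+\in\partial C$. If $z$ is almost everywhere equal to one point of $\partial C$, then so is $az$. It therefore suffices to show that $z$ is almost everywhere constant or that $z^+\notin\partial C$.

If $tb$ escapes $C'$, then $z$ is almost everywhere constant, by (B) for $U'$. Otherwise there are $\gamma\in\Gamma$ and $t':V\to C'$ such that
$$t(y)b(y)=\gamma\, t'(y)\qquad\text{for almost all }y.$$
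If $\gamma C'\gamma^{-1}\subset C$, then $b(y)\in C\gamma$ for almost all $y$. So $b$ is $C$-valued by Lemma 1(a), which is impossible as $U$ is reduced. Hence $C'\neq1$ and $\gamma C'\gamma^{-1}\in\mathcal C\setminus\{C\}$. By (A) for $U'$ we have $z^+\in\gamma\,\partial C'$, and this set is disjoint from $\partial C$ by (F2).

*Proof of (B) when $C\ne1$.* With $D$ as in (F4), choose $t(y)\in C$ such that $t(y)g(y)^{-1}\in D$, and write $g=ht$. Since $g$ escapes $C$, the function $h$ is not almost everywhere constant. Since $h^{-1}$ takes its values in $D$, we get $h^-\in\partial\Gamma\setminus\partial C$.

By (A), just proved, $\lim_y t(y)U(x,y)\ne h^-$ for almost all $x$. For these $x$, (F3) gives $\lim_y g(y)U(x,y)=h^+$. Finally, $t^+\in C\cup\partial C$ also differs from $h^-$, so (F3) gives $g^+=h^+$. ∎

## 4. Characters generate

**Proposition 3.** *The group $K$ is generated by the characters of $V$.*

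*Proof.* Let $f\in K$. The function $f(xy)$ is a word map on $V\times V$. So it is a product $w_1\cdots w_n$ of word maps, each depending only on $x$ or only on $y$. Let $\ell(f)$ be the least possible $n$. We show by induction on $n=\ell(f)$ that $f$ lies in the subgroup generated by the characters.

Any such product can be *normalized*. Put $\gamma_i=(w_1\cdots w_i)(e,e)$ and replace $w_i$ by $\gamma_{i-1}w_i\gamma_i^{-1}$. The product is unchanged because $\gamma_0=\gamma_n=1$, and every factor now takes the value $1$ at $e$. When $n=\ell(f)$, the factors are nontrivial and their variables alternate, so we obtain an expression.

If moreover $n\ge3$, this expression is reduced. Otherwise two consecutive syllables would commute, and after exchanging them we could merge one of them with a neighbour.

Replacing $V$ by its opposite group exchanges $x$ and $y$, and replaces the characters by their pointwise inverses. It changes neither $\ell$ nor the subgroup generated by the characters. So we may assume that our expression does not begin with a $y$-syllable.

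If $n\le2$, then $f(xy)=a(x)b(y)$ with $a,b\in K$. Setting $y=e$, and then $x=e$, gives $a=b=f$. So $f$ is a character.

Now let $n\ge3$, and write the expression as
$$f(xy)=a(x)\,b(y)\,U. \tag{1}$$
Fix $v\in V$, substitute $(xv,\,v^{-1}y)$ for $(x,y)$, and normalize. The left side does not change. We obtain a second shortest, hence reduced, expression
$$f(xy)=a_v(x)\,b_v(y)\,U_v, \tag{2}$$
where
$$a_v(x)=a(xv)\,a(v)^{-1},\qquad b_v(y)=a(v)\,b(v^{-1}y)\,b(v^{-1})^{-1}a(v)^{-1}.$$
By the second formula and $b(e)=1$, the map $b$ is $C$-valued if and only if $b_v$ is $a(v)Ca(v)^{-1}$-valued.

*The map $b$ is not abelian.* Lemma 2, applied to $b(y)U$ and $b_v(y)U_v$, gives $a(x)b^+=a_v(x)b_v^+$ for almost all $x$. So $b^+=b_v^+$, by Lemma 1(b) applied to $a_v^{-1}a$. Suppose that $b$ is $C$-valued with $C\in\mathcal C$. Then $b^+$ lies in both $\partial C$ and $\partial(a(v)Ca(v)^{-1})$, so $a(v)\in C$ by (F2) and (F1). As $v$ is arbitrary, $a$ is $C$-valued too. This contradicts the fact that (1) is reduced.

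*The map $a$ is a character.* By (1) and (2),
$$U_v^{-1}\;b_v(y)^{-1}\;(a_v^{-1}a)(x)\;b(y)\;U=1.$$
Neither $b$ nor $b_v$ is abelian. So if $a_v\neq a$, the left side is a reduced expression, contrary to Lemma 2. Hence $a_v=a$ for every $v$, that is, $a(xv)=a(x)a(v)$.

It follows that
$$(a^{-1}f)(xy)=a(y)^{-1}a(x)^{-1}f(xy)=(a^{-1}b)(y)\,U.$$
Thus $\ell(a^{-1}f)<n$, and the induction hypothesis applies to $a^{-1}f$. ∎

## 5. Relations between characters

Let $\Omega$ be the set of non-abelian characters. Each $\chi\in\Omega$ generates an infinite cyclic subgroup $\langle\chi\rangle$ of $K$. For $C\in\mathcal C$, the $C$-valued characters form a torsion-free abelian subgroup $A_C$ of $K$.

**Proposition 4.** *The group $K$ is the free product of the subgroups $\langle\chi\rangle$ for $\chi\in\Omega$ and $A_C$ for $C\in\mathcal C$.*

*Proof.* Call these subgroups the *factors*. They generate $K$ by Proposition 3. We first check that nontrivial elements of factors with different indices do not commute.

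An element of $K$ that commutes with a nontrivial element of $A_C$ is $C$-valued, by (F1) and Lemma 1(a). No nontrivial element of another factor is $C$-valued. Indeed, by (F1), distinct members of $\mathcal C$ intersect trivially, and $\gamma^m\in C$ with $m\ne0$ implies $\gamma\in C$.

Suppose next that nontrivial powers of $\chi,\psi\in\Omega$ commute. Then $\chi$ and $\psi$ commute, by (F1). Expanding the commutator of $\chi(xy)$ and $\psi(xy)$ gives
$$\chi(y)^{-1}\,\chi(x)^{-1}\,\psi(y)^{-1}\,(\psi^{-1}\chi)(x)\,\chi(y)\,\psi(x)\,\psi(y)=1.$$
None of the $y$-syllables is abelian, so the left side is a reduced expression unless $\chi=\psi$. By Lemma 2, $\chi=\psi$.

Now let $w=h_1\cdots h_m$, $m\ge1$, where the $h_i$ are nontrivial elements of factors and consecutive factors have different indices. We must show that $w\ne1$. By irreducibility, there is $v\in V$ such that all $\gamma_i=h_i(v)$ are nontrivial and no two consecutive ones commute. Let $B_i\in\mathcal C$ contain $\gamma_i$, so that $B_i\ne B_{i+1}$. Each $h_i$ is a power of a character, so
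$$w(v^k)=\gamma_1^k\cdots\gamma_m^k.$$
Let $k\to\infty$ along a non-principal ultrafilter on $\mathbb N$. Both $\gamma_i^{k}$ and $\gamma_i^{-k}$ tend to points of $\partial B_i$. By (F2), (F3) and descending induction on $i$, the product $\gamma_i^k\cdots\gamma_m^k$ tends to a point of $\partial B_i$. Hence $w(v^k)\ne1$ for some $k$. ∎

## 6. Proof of the Theorem

The group $\Gamma$ of constant maps acts on $K$ by conjugation, and $L=K\rtimes\Gamma$. Let $X_1,\dots,X_d\in L$ be the coordinate functions. Then $K$ is generated by the $\Gamma$-conjugates of the $d$ elements $X_i\,X_i(e)^{-1}$.

**Points as homomorphisms.** Evaluation is a bijection from $V$ to the set of homomorphisms $K\to\Gamma$ that are equivariant for conjugation by $\Gamma$. Indeed, such a homomorphism extends uniquely to a homomorphism $\varphi:L\to\Gamma$ that is the identity on constants. The point $(\varphi(X_1),\dots,\varphi(X_d))$ satisfies the equations of $V$, and it is the unique point at which evaluation equals $\varphi$.

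**Existence.** The group $\Gamma$ permutes the factors of Proposition 4. By (F1), it acts freely on $\Omega$. The stabilizer of a nontrivial $A_C$ is $C$, which acts trivially on $A_C$.

Choose representatives $\chi_i$ $(i\in I)$ of the orbits in $\Omega$. Choose representatives $C_j$ $(j\in J)$ of the conjugacy classes of those $C\in\mathcal C$ with $A_C\neq1$. Proposition 4 gives the following description.

> $(*)$ Let $\Gamma$ act by automorphisms on a group $H$. Equivariant homomorphisms $K\to H$ correspond bijectively to arbitrary choices of an image in $H$ for each $\chi_i$, and of a homomorphism from each $A_{C_j}$ to the subgroup of $H$ fixed by $C_j$.

First take $H=\bigoplus_{i}\langle\chi_i\rangle\oplus\bigoplus_{j}A_{C_j}$ with the trivial action. We get a surjection $K\to H$ that is constant on $\Gamma$-orbits, so $H$ is generated by $d$ elements. Hence $I$ and $J$ are finite, say $I=\{1,\dots,r\}$ and $J=\{1,\dots,l\}$. Also, each $A_{C_j}$ is free abelian with a finite basis $t_{j,1},\dots,t_{j,n_j}$.

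Next take $H=\Gamma$ with the conjugation action. The subgroup fixed by $C_j$ is $C_j$, and equivariant homomorphisms $K\to\Gamma$ are the points of $V$. So $(*)$ says exactly that
$$\Phi=\big((\chi_i)_i,\,(t_{j,k})_{j,k}\big):\ V\longrightarrow\Gamma^r\times C_1^{n_1}\times\dots\times C_l^{n_l}$$
is a bijection. Its components are characters, so $\Phi$ is an algebraic map and a group isomorphism. These components and the constants generate $L$. Thus each $X_i$ is a word in them, which means that the inverse map of $\Phi$ is algebraic.

**Uniqueness.** The number $|\Omega/\Gamma|$ and the ranks of the groups $A_C$ are isomorphism invariants of $V$. Suppose that $V$ is identified, by any isomorphism, with a product $\Gamma^r\times\prod_jC_j^{n_j}$ as in the Theorem. The coordinates of this product are characters, and their $\Gamma$-conjugates generate $K$. Each conjugate lies in one factor of Proposition 4. Retracting $K$ onto a factor shows that the factor is generated by the conjugates it contains.

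The first $r$ coordinates are non-abelian. They lie in different $\Gamma$-orbits because their kernels differ. Hence $r=|\Omega/\Gamma|$.

Similarly, $A_C=1$ unless $C$ is conjugate to some $C_j$. Since the $C_j$ are self-normalizing and pairwise non-conjugate, $A_{C_j}$ is generated by the coordinates of $C_j^{n_j}$. These are independent, so $n_j=\operatorname{rank}A_{C_j}$.

Thus $V$ determines all the data. Conversely, the data determine $V$, since conjugation by a constant is an isomorphism of algebraic groups. ∎

## 7. Complements

**Connected versus irreducible.** Here is the standard reason, also given in [GP], that irreducibility agrees with topological connectedness. For $\Gamma$ as in the Theorem, the varieties are the closed sets of a topology [BMR], and every descending chain of varieties is stationary [S]. So an algebraic group has finitely many irreducible components. Some point lies in only one component, and by translation every point does. The components are therefore disjoint, and a Zariski-connected algebraic group has only one. Sela's theorem [S] serves only to match the two definitions; it is not used in §§2–6.

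**Relatively hyperbolic groups.** Once (F1)–(F4) were established, we never used that the members of $\mathcal C$ are cyclic. This gives the following extension.

**Corollary.** *Let $\Gamma$ be non-abelian, torsion-free, and hyperbolic relative to finitely many finitely generated abelian subgroups. Then the Theorem holds for irreducible algebraic groups over $\Gamma$, with "maximal abelian" in place of "maximal cyclic".*

*Proof.* The group $\Gamma$ acts properly by isometries on a proper geodesic hyperbolic space $Y$. The action is cocompact on the complement of an invariant family of disjoint horoballs centred at the parabolic points [Bo]. Identify $\Gamma$ with the orbit of a point $o$ outside the horoballs, and put $\partial\Gamma=\partial Y$ and $\overline\Gamma=\Gamma o\cup\partial Y$.

Every nontrivial element is parabolic or loxodromic. A nontrivial stabilizer $C$ of a boundary point is either a maximal parabolic subgroup or a maximal loxodromic cyclic subgroup [T, Bo]. In both cases $C$ is abelian and is the setwise stabilizer of $\partial C$. Moreover, $\partial C$ is the fixed set in $\partial Y$ of each nontrivial element of $C$. This gives (F1) and (F2). The proof of (F3) is unchanged, as is the proof of (F4) for loxodromic $C$.

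Let $C$ be parabolic with fixed point $\xi$. A ray from $\gamma o$ to $\xi$ crosses the horosphere at $\xi$, on which $C$ acts coboundedly. So for some $c\in C$, a ray from $c\gamma o$ to $\xi$ passes within a distance of $o$ that is bounded independently of $\gamma$. The Gromov products $(c\gamma o\mid\xi)_o$ are then uniformly bounded, so these points $c\gamma o$ avoid a fixed open neighbourhood of $\xi$. This proves (F4), and the rest of the proof applies verbatim. ∎

The Corollary applies in particular to non-abelian limit groups, by [D].
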